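\documentclass[prd,reprint,notitlepage,onecolumn,nofootinbib,
               amsmath,amssymb]{revtex4-1}

\usepackage{bm}

\begin{document}

\title{The Homogeneous Body Inside a Drainhole or Schwarzschild Exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
From field equations whose source is the active gravitational mass density,
Ellis obtained a metric for a homogeneous ball joined to the Schwarzschild
exterior, and left open the corresponding problem for the `drainhole' exterior.
The junction in his solution carries a surface layer that the field equations
do not allow.  Here both exteriors are treated together, with no layer.  For an
exterior of mass parameter $m>0$, cut off at the radial coordinate $R$, a
compact static body of uniform density is proved to exist if and only if
$R>3m$.  It is then unique, although nothing is assumed about the spatial
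symmetry or the topology of its interior.  The body is not a ball: a projective
plane takes the place of the center.  Its metric is given by two power series
that converge throughout the body, with an explicit error bound.  The
gravitational and the centrifugal accelerations of a test particle are both
continuous at the surface.
\end{abstract}

\maketitle

Schwarzschild's two solutions of 1916, one for empty space~\cite{schw1} and one
for a sphere of incompressible fluid~\cite{schw2}, together made the first
relativistic model of an extended gravitating body.  In 2012
Ellis~\cite{elli1} sought the counterpart of that model for the field equations
\begin{equation}
{\bm R}_{\alpha\beta} = K g_{\alpha\beta} - 2\,\phi_{.\alpha}\phi_{.\beta}\,,
\qquad K := \frac{4\pi\kappa}{c^2}\,\mu\,,
\label{field}
\end{equation}
where $\kappa$ is Newton's constant, $\mu$ is the density of {\it active}
gravitational mass, and $\phi$ is an auxiliary scalar field.  These come from
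an action in which the metric alone is varied, so $\phi$ is subject to no
separate equation.  Where $\mu$ is constant and $\phi$ is smooth, the Bianchi
identity gives $(\square\phi)\,\phi_{.\alpha}=0$, and hence $\square\phi=0$.

A static, spherically symmetric field can be written as $\phi=\alpha(\rho)$ and
\begin{equation}
d\tau^2 = A(\rho)\,dt^2 - \frac{1}{c^2}\,\frac{d\rho^2}{A(\rho)}
          - \frac{1}{c^2}\,r^2(\rho)\,d\Omega^2
\label{metric}
\end{equation}
($A$ is the $1-f^2$ of~\cite{elli1}).  With $D:=r^2A$, the exterior solutions
($\mu=0$) to be considered are
\begin{equation}
D = \rho^2-2m\rho+n^2\,, \qquad
A = \exp\left(-2m\int_\rho^\infty\frac{d\rho}{D}\right), \qquad
\alpha = n\int_\rho^\infty\frac{d\rho}{D} \qquad (\rho\geq R)\,.
\label{ext}
\end{equation}
Here $m=\kappa M/c^2>0$ measures the active mass $M$, $n\geq0$, and $R$ is any
number such that $D>0$ on $[R,\infty)$.  The case $n=0$ is Schwarzschild's.
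The case $n>m$ is the drainhole of Ellis~\cite{elli2}, found also by
Bronnikov~\cite{bron}.  A subscript $R$ will denote a value at $\rho=R$.

The result of~\cite{elli1} is a closed-form metric for a ball with $\mu$ and
$\phi$ constant, attached to the exterior $n=0$.  For the drainhole Ellis
expected that numerical work would be needed.  Related results are found in the
literature on `phantom' scalar fields, in which $-\mu$ plays the part of a
potential.  Bronnikov and Fabris~\cite{bronfab} record that a nonpositive
potential admits no static, spherical, asymptotically flat particlelike
solution with a regular center, which already casts doubt on any spherical
ball.  One alternative to a center is the projective `geon' topology of
Sorkin~\cite{sork}.  Phantom geons were constructed by Kratovitch {\it et
al.}~\cite{krat} and by Tsirulev~\cite{tsir}, who choose $r(\rho)$ and read off
the source, a method that does not let one prescribe the density.  The
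equations with $\mu$ a positive constant throughout space were integrated
numerically by Bl\'azquez-Salcedo {\it et al.}~\cite{blaz}, who obtained
wormholes in anti-de~Sitter space.  To my knowledge it has not been determined
which exteriors can be generated by a finite homogeneous body, or by how many.

To pose that question precisely, let a {\it static homogeneous body} for the
exterior~(\ref{ext}) mean a compact, connected three-manifold $\cal B$, whose
boundary is the sphere $\rho=R$, together with a solution
\begin{equation}
d\tau^2 = N^2\,dt^2-\frac{1}{c^2}\,h \qquad (N>0)
\label{static}
\end{equation}
of Eq.~(\ref{field}) on $\mathbb{R}\times{\cal B}$ with $\mu$ constant.  The
function $N$, the riemannian metric $h$, and $\phi$ are to be independent of
$t$ and smooth up to the boundary.  Across the world tube of the boundary,
$\phi$ and the first and second fundamental forms are to be continuous; this is
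the standard requirement that there be no surface layer~\cite{isra}.  Because
Eq.~(\ref{field}) contains only the product $\phi_{.\alpha}\phi_{.\beta}$, a
smooth $\phi$ is required only locally, with $d\phi$ determined up to sign.  I
shall prove the following.

\begin{quote}
{\it For every $m>0$ and $n\geq0$, the exterior~(\ref{ext}) has a static
homogeneous body if and only if $R>3m$.  That body, including its density, is
unique up to isometry.  It is spherically symmetric, it has the topology of
real projective three-space with an open ball removed, and its metric is
Eq.~(\ref{final}) below.}
\end{quote}

Consider first the spherical equations.  For the metric~(\ref{metric}),
Eq.~(\ref{field}) is equivalent (\cite{elli1}, Eqs.~(22)--(24)) to
\begin{equation}
(Arr')' = 1+Kr^2\,, \qquad w' = Kr^2\,, \qquad r''=r\,\alpha'^{\,2}\,,
\qquad\text{where}\quad w:={\textstyle\frac12}\,r^2A'\,.
\label{sph}
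\end{equation}
In the exterior $w=m$ and $Arr'=\rho-2m$.  If one asks only for the degree of
matching achieved in~\cite{elli1}, namely continuity of $r$, $A$, and $A'$,
then the drainhole needs no numerical work.  The functions
\begin{equation}
r = r_R+\lambda(\rho-R)\,, \qquad
A = \frac{1}{\lambda^2}\left(1+\frac{K r^2}{3}\right), \qquad
\alpha=\alpha_R
\label{ball}
\end{equation}
solve Eqs.~(\ref{sph}), with $w=Kr^3/3\lambda$, and the conditions $w(R)=m$ and
$A(R)=A_R$ give
\begin{equation}
K=\frac{3\lambda m}{r_R^3}\,, \qquad
\lambda = \frac{r_R}{2D_R}\left(m+\sqrt{m^2+4D_R}\right).
\label{lambda}
\end{equation}
For $n=0$ this is Ellis's ball.  Just outside the surface, however,
$r'=(R-2m)\,r_R/D_R$, and this is less than $\lambda$ because
$R-2m<\sqrt{D_R}$.  Thus $r''$ contains a {\it negative} multiple of
$\delta(\rho-R)$, whereas Eqs.~(\ref{sph}) demand $r''\geq0$.  For every $n$
the ball~(\ref{ball}) violates the field equations at its surface.

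In a true solution $r'$ is continuous too.  Subtracting the second of
Eqs.~(\ref{sph}) from the first gives a known first integral~\cite{bronfab},
whose constant is then fixed by the exterior:
\begin{equation}
Arr' = x+w\,, \qquad x:=\rho-3m\,.
\label{first}
\end{equation}
For constant $K>0$, and with $z:=Kr^2$, it follows that
\begin{equation}
w'=z\,, \qquad D'=2x+4w\,, \qquad z'=\frac{2z\,(x+w)}{D}\,.
\label{sys}
\end{equation}
Differentiation of $r'/r=(x+w)/D$ yields $r''/r=q^2/D^2$, where
\begin{equation}
q^2 := D\,(1+z)-(x+w)(x+3w)\,,
\label{q}
\end{equation}
and Eqs.~(\ref{sys}) show this quantity to be constant.  Conversely, a solution
of Eqs.~(\ref{sys}) with $D$, $z$, and $q^2$ positive provides a solution of
Eqs.~(\ref{sph}) through $r^2=z/K$, $A=D/r^2$, and $\alpha'=-q/D$.  With
$X:=R-3m$, the functions $r$, $r'$, $A$, and $A'$ are all continuous at the
surface exactly when
\begin{equation}
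w(X)=m\,, \qquad D(X)=D_R=X^2+4mX+3m^2+n^2\,, \qquad z(X)=Kr_R^2\,,
\label{data}
\end{equation}
and in that case $q^2=n^2+z(X)D_R>0$.  Let ${\cal S}_K$ denote the maximal
solution with these data.  There is one for each $K>0$, and the task is to
learn which of them, if any, closes up into a compact body, and whether there
are bodies of other kinds.

Something can be learned from the junction alone, for a surface of any shape.
Let $\nu$ be the unit normal of its world tube, $\phi_\nu$ the normal
derivative of $\phi$, and $\omega$ the tangential part of $d\phi$, which is the
same on both sides.  By the Gauss and Codazzi equations the normal--normal and
normal--tangential components of the Einstein tensor are continuous.  By
Eq.~(\ref{field}) they are $K-\phi_\nu^2-\langle\omega,\omega\rangle$ and
$-2\phi_\nu\,\omega$.  If $K>0$, continuity of the first makes $\phi_\nu$ jump,
and continuity of the second then forces $\omega$ to vanish:
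\begin{equation}
(\phi_\nu^2)_{\rm inside}=(\phi_\nu^2)_{\rm outside}+K\,, \qquad \omega=0\,.
\label{jump}
\end{equation}
A connected surface therefore lies in a level set of $\phi$.  So when $n>0$
nothing was lost by taking it to be a sphere $\rho=R$.

Equations~(\ref{jump}) also show that the ball cannot be repaired by deforming
it or setting it in rotation.  Suppose that a compact body with constant $K>0$
and connected surface is stationary, with $\partial_t$ timelike, and that
$\phi$ is one smooth, time-independent function on all of it.  Then
$\square\phi=0$ reads $\partial_i(|g|^{1/2}g^{ij}\partial_j\phi)=0$, with
$g^{ij}$ definite.  As $\phi$ is constant on the boundary, it is constant
inside, contrary to $(\phi_\nu^2)_{\rm inside}\geq K$.

Now let $\cal B$ be any static homogeneous body.  For the
metric~(\ref{static}) the field equations and their consequence
$\square\phi=0$ are
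\begin{equation}
\Delta N=KN\,, \qquad
{\rm Ric}(h)=\frac{\nabla dN}{N}-Kh-2\,d\phi\otimes d\phi\,, \qquad
{\rm div}\,(N\nabla\phi)=0\,,
\label{ell}
\end{equation}
all operators being those of $h$.  Integration of the first over $\cal B$ gives
$K\int N\,dV_h=4\pi m$, so $K>0$.  The next step is to show that $\cal B$ is
locally ${\cal S}_K$.  This is a unique continuation property of the kind
established in~\cite{ande,chru}, and in the present case it has a short direct
proof.

Near the boundary write $h=ds^2+h_s$, where $s$ is the inward distance.  By the
junction conditions and Eqs.~(\ref{jump}), the values at $s=0$ of $h_s$, $N$,
$\phi$, and their first $s$-derivatives are those of ${\cal S}_K$, once the
sign and the additive constant of $\phi$ are suitably chosen.  The first and
third of Eqs.~(\ref{ell}), with the tangential part of the second, express the
second $s$-derivatives of these fields by quantities containing at most one
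$s$-derivative.  By induction, all derivatives at $s=0$ agree with those of
${\cal S}_K$.  Attaching to $\cal B$ a thin collar $s<0$ taken from
${\cal S}_K$ therefore produces a $C^\infty$ solution of Eqs.~(\ref{ell}).  In
harmonic coordinates these equations are an analytic elliptic system, since the
principal symbol is triangular with multiples of that of $\Delta$ on the
diagonal.  Smooth solutions of such systems are analytic~\cite{morr}
(cf.~\cite{mull} for the static vacuum).

Let $F(s,p)$ be the unit-speed geodesic that leaves the boundary point $p$
along the inward normal.  Along it $N$, $d\phi\otimes d\phi$, and the Jacobi
fields are analytic in $s$.  The identities
\begin{equation}
F^*h=ds^2+r^2\,d\Omega^2\,, \qquad N\circ F=\sqrt{A}\,, \qquad
F^*(d\phi\otimes d\phi)=\frac{q^2}{r^4A}\,ds^2\,,
\label{pull}
\end{equation}
in which $r$ and $A$ are the functions of ${\cal S}_K$ expressed in terms of
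$s$, hold in the collar.  They persist, then, as long as the geodesic stays in
$\cal B$ and ${\cal S}_K$ is defined.  Moreover ${\cal S}_K$ cannot end first.
On a finite segment in $\cal B$ the quantities $N$, $1/N$, $|\nabla N|$,
$|\nabla\phi|=q/(r^2N)$, and $r$ (the length of a Jacobi field) are bounded, so
$(x,w,D,z)$ remains in a compact subset of the region $D>0$, $z>0$.

Every point of $\cal B$ lies on one of these normal geodesics, namely on its
shortest path to the boundary.  By Eqs.~(\ref{pull}), $F$ is a local
diffeomorphism, $\pm\nabla\phi$ vanishes nowhere, and the normal geodesics are
the integral curves of the line field that it spans.  At least one of them
returns to the boundary.  To see this, take a shortest geodesic from the
boundary to a point at the greatest distance, and prolong it slightly.  The
shortest path from the new endpoint to the boundary follows the line field, and
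the way back is too long, so it goes forward.

A returning geodesic meets the boundary orthogonally, because the line field
does.  Nearby normal geodesics therefore return too, and by the first variation
formula they have the same length.  The set of $p$ with a given return length
$\ell$ is thus open.  It is also closed, since a limit of such geodesics
returns and the return length is locally constant.  Hence all the normal
geodesics return after one and the same length $\ell$, and
\begin{equation}
F(\ell-s,p)=F(s,\iota(p))
\label{return}
\end{equation}
for a smooth involution $\iota$ of the sphere.  This involution has no fixed
point, for at a fixed point Eq.~(\ref{return}) would make the velocity vanish
at $s=\ell/2$.  Equations~(\ref{pull}) and (\ref{return}) give
$A(\ell-s)=A(s)$ and $r^2(\ell-s)\,d\Omega^2=r^2(s)\,\iota^*d\Omega^2$.
Comparison of areas shows that $r(\ell-s)=r(s)$, so $\iota$ is an isometry.
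The only isometric involution of the sphere without fixed points is the
antipodal map.

If $F(s,p)=F(\bar s,\bar p)$, the two velocities there are equal or opposite,
so $(\bar s,\bar p)$ is either $(s,p)$ or $(\ell-s,-p)$.  Consequently $\cal B$
is the piece $0\leq s\leq\ell$ of ${\cal S}_K$ with those pairs identified,
which is projective three-space less a ball.  At the middle sphere $A'=r'=0$,
so $w=0$, and then $x=0$ by Eq.~(\ref{first}).  As $x$ decreases inward, it is
necessary that $X>0$, that is, $R>3m$.

Conversely, a solution of Eqs.~(\ref{sys}) with $w(0)=0$ has $w$ odd and $D$
and $z$ even, so it admits the identification $(x,p)\sim(-x,-p)$.  For $R>3m$
the static homogeneous bodies thus correspond exactly to the solutions of
Eqs.~(\ref{sys}) on $[0,X]$, with $D$ and $z$ positive, that satisfy
\begin{equation}
w(0)=0\,, \qquad w(X)=m\,, \qquad D(X)=D_R\,,
\label{bvp}
\end{equation}
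the density being recovered from $K=z(X)/r_R^2$.  It must now be shown that
there is one such solution and no more.

Start from $w(0)=0$, $D(0)=D_0>0$, and $z(0)=b\geq0$, so that $q^2=D_0(1+b)$.
For $x\geq0$ the functions $w$, $D$, and $z$ are nondecreasing, and
$(z/D)'=-2zw/D^2\leq0$.  Hence $z\leq bD/D_0$, so $w$ and $D$ obey linear
differential inequalities and the solution exists for all $x$.  The system is
invariant under the scaling $(x,w,D,z)\to(kx,kw,k^2D,z)$, which suggests the
variables
\begin{equation}
\sigma:=\frac{x^2}{D}\,, \qquad \xi:=\frac{w}{x}\,, \qquad
\theta:=(1+2\xi)\,\sigma\,.
\label{vars}
\end{equation}
Since $\xi$ is the average of $z$ over $[0,x]$, one has $b\leq\xi\leq z$.
Equations~(\ref{sys}) become
\begin{equation}
x\sigma'=2\sigma(1-\theta)\,, \qquad x\xi'=z-\xi\,, \qquad
xz'=2\sigma z\,(1+\xi)\,,
\label{auto}
\end{equation}
and the values to be reached at the surface are
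\begin{equation}
\sigma_R=\frac{(R-3m)^2}{R^2-2mR+n^2}\,, \qquad \xi_R=\frac{m}{R-3m}\,, \qquad
\theta_R=\frac{X^2+2mX}{X^2+4mX+3m^2+n^2}<1\,.
\label{surf}
\end{equation}

While $\theta<1$ and $x>0$, both $\sigma'$ and $\theta'$ are positive.  In this
initial range $\theta$ takes every value in $[0,1)$, for if it stayed below
some $\theta_1<1$, then $x\sigma'\geq2(1-\theta_1)\sigma$ would make $\sigma$,
and with it $\theta$, unbounded.  Put $D_0=1$ and let $x_b$ be the first point
at which $\theta=\theta_R$.  The crossing is transversal, so $x_b$ and
$\xi(x_b)$ depend continuously on $b$.  Now $\xi(x_b)$ vanishes when $b=0$ and
is never less than $b$.  For some $b$ in $(0,\xi_R]$ it therefore equals
$\xi_R$, and then $\sigma(x_b)=\sigma_R$.  Scaling by $k=X/x_b$ gives a
solution of Eqs.~(\ref{bvp}).  This proves existence.

Uniqueness and the explicit form of the solution both come from using $\sigma$
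as the independent variable.  Any solution of Eqs.~(\ref{bvp}) has $\theta<1$
on all of $[0,X]$, because $D(1-\theta)$ is positive at $X$ and has the
derivative $2(w-xz)\leq0$.  Throughout the initial range $\theta<1$, which
extends beyond $X$,
\begin{equation}
(1-\theta)\,\frac{dz}{d\sigma}=z\,(1+\xi)\,, \qquad
2\sigma(1-\theta)\,\frac{d\xi}{d\sigma}=z-\xi\,.
\label{sig}
\end{equation}
The functions $z(\sigma)$ and $\xi(\sigma)$ are analytic on this range.  That
includes $\sigma=0$, since $z$, $\xi$, and $\sigma$ are analytic functions of
$x^2$ and $d\sigma/d(x^2)=1/D_0$ there.  Substitution of the Taylor series
\begin{equation}
z=\sum_{j=0}^\infty z_j(b)\,\sigma^j\,, \qquad
\xi=\sum_{j=0}^\infty \xi_j(b)\,\sigma^j
\label{series}
\end{equation}
into Eqs.~(\ref{sig}) yields, with $z_0=\xi_0=b$,
\begin{align}
z_{j+1} &= z_j+\frac{1}{j+1}\sum_{i=0}^{j}(2i+1)\,z_i\,\xi_{j-i}\,,
\label{rec1} \\
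\xi_{j+1} &= \frac{1}{2j+3}
   \left[z_{j+1}+2j\left(\xi_j+\sum_{i=0}^{j}\xi_i\,\xi_{j-i}\right)\right].
\label{rec2}
\end{align}
The series begin
\begin{equation}
z=b+b(1+b)\left[\sigma+\frac{3+5b}{3}\,\sigma^2+\cdots\right], \qquad
\xi=b+b(1+b)\left[\frac{\sigma}{3}+\frac{5+9b}{15}\,\sigma^2+\cdots\right].
\label{begin}
\end{equation}
The merit of the variable $\sigma$ is that no minus sign occurs in the
recursion: {\it every $z_j$ and $\xi_j$ is a polynomial in $b$ with nonnegative
coefficients}.  By Pringsheim's theorem (\cite{titc}, \S7.21), a power series
with nonnegative coefficients and a finite radius of convergence is singular at
the positive point of its circle of convergence.  The series~(\ref{series})
must therefore converge to $z$ and $\xi$ on the whole range $\theta<1$, and in
particular throughout the body.  It follows that $b$ satisfies
\begin{equation}
\sum_{j=0}^\infty \xi_j(b)\,\sigma_R^{\,j}=\frac{m}{R-3m}\,.
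\label{root}
\end{equation}
The left side increases strictly with $b$ wherever it is finite, so there is
only one positive root.  That root determines $z_R=z(\sigma_R)$, then
$q^2=n^2+z_RD_R$, and finally $D_0=q^2/(1+b)$.  This proves uniqueness.

The rate of convergence can be bounded in terms of the exterior alone.
Division of Eq.~(\ref{q}) by $D$ gives
\begin{equation}
P:=1+z-\sigma(1+\xi)(1+3\xi)=\frac{q^2}{D}\leq 1+b\,,
\label{P}
\end{equation}
so $z-\xi\leq z-b\leq\sigma(1+2\xi)^2=\theta^2/\sigma$.  By Eqs.~(\ref{sig}),
\begin{equation}
\sigma\,\frac{d\theta}{d\sigma}
 =\theta+\frac{\sigma\,(z-\xi)}{1-\theta}\leq\frac{\theta}{1-\theta}\,,
\label{growth}
\end{equation}
which says that $\theta e^{-\theta}/\sigma$ is nonincreasing.  Letting $\theta$
go from $\theta_R$ toward 1, one sees that the range $\theta<1$ includes all
$\sigma<\sigma_R/\eta$, where
\begin{equation}
\eta:=\theta_R\,e^{1-\theta_R}<1\,.
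\label{eta}
\end{equation}
On that range $0\leq\xi-b\leq z-b<1/\sigma$.  In the limit
$\sigma\to\sigma_R/\eta$ this gives
$\sum_{j\geq1}z_j\,(\sigma_R/\eta)^j\leq\eta/\sigma_R$, and the same for $\xi$.
Everywhere in the body, therefore,
\begin{equation}
0\leq\sum_{j>J}z_j\,\sigma^j\leq\frac{\eta^{J+2}}{\sigma_R}
\qquad\text{and}\qquad
0\leq\sum_{j>J}\xi_j\,\sigma^j\leq\frac{\eta^{J+2}}{\sigma_R}\,.
\label{error}
\end{equation}
If the sum in Eq.~(\ref{root}) is stopped at $j=J$, it becomes a polynomial in
$b$ that vanishes at 0 and has derivative at least 1 for $b\geq0$.  The
positive root $b_J$ of the truncated equation thus satisfies
$0\leq b_J-b\leq\eta^{J+2}/\sigma_R$.

The metric can now be written out.  In the coordinate $u:=x/\sqrt{D}$ one has
$\sigma=u^2$ and, by Eqs.~(\ref{auto}), $d\rho=\sqrt{D}\,du/(1-\theta)$.  The
one static homogeneous body belonging to the exterior~(\ref{ext}), for $R>3m$,
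is accordingly
\begin{equation}
d\tau^2=\frac{Kq^2}{z\,P}\,dt^2
 -\frac{z}{c^2K}\left[\frac{du^2}{[1-(1+2\xi)\,u^2]^2}+d\Omega^2\right],
\qquad
d\phi=\pm\frac{\sqrt{P}\;du}{1-(1+2\xi)\,u^2}\,,
\label{final}
\end{equation}
with $|u|\leq\sqrt{\sigma_R}$ and $(u,p)$ identified with $(-u,-p)$.  Here $z$
and $\xi$ are the series~(\ref{series}) at $\sigma=u^2$, $P$ is defined in
Eq.~(\ref{P}), $b$ is the positive root of Eq.~(\ref{root}), and
\begin{equation}
K=\frac{4\pi\kappa\mu}{c^2}=\frac{z_R}{r_R^2}\,, \qquad q^2=n^2+z_RD_R\,.
\label{const}
\end{equation}
This completes the proof of the statement made at the outset.

The metric is analytic inside the body, including on the projective plane
$u=0$.  At the surface $A$ and $r$ have Lipschitz continuous first derivatives,
which is the most that a jump in $\mu$ permits.  The whole space-time is
geodesically complete: its spatial metric is complete and $A$ lies between
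positive constants, so conservation of $A\dot t$ bounds both $\dot t$ and the
spatial speed along every geodesic.  The relation $M=\mu V$, with
$V=\int4\pi r^2\,d\rho$, which was imposed in~\cite{elli1}, here follows from
$w'=Kr^2$ and Eqs.~(\ref{bvp}).

As for $\phi$, it may be taken to be the single-valued, continuous function
$\alpha(\rho)$ on $\rho\geq3m$.  It then has a crease on the projective plane,
across which $d\phi$ merely changes sign, so that
$\phi_{.\alpha}\phi_{.\beta}$ is analytic and Eq.~(\ref{field}) holds there
exactly.  Alternatively it is a smooth section of a twisted line bundle over
$\cal B$, as in~\cite{tsir}.  This sign change is how the body escapes the
obstruction found after Eqs.~(\ref{jump}).  If the identification is omitted,
Eq.~(\ref{final}) describes a homogeneous wormhole, with an ordinary smooth
$\phi$ inside it, joined without layers to two copies of the exterior.

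For weak fields $\eta$ is close to 1 and the bound~(\ref{error}) decreases
slowly, but that limit can be treated directly.  Convexity of $w$ gives
$0\leq w\leq mx/X$, and integration of $D'=2x+4w$ gives
\begin{equation}
D_0=n^2+3m^2+4\int_0^X(m-w)\,dx\geq2mX\,.
\label{D0}
\end{equation}
From $A'/A=2w/D$ and $D\geq D_0+x^2$ it follows that
$0\leq\ln(A_R/A)\leq(m/X)\ln[1+X/(2m)]$.  Also
$0<D-x^2\leq4mX+3m^2+n^2$.  As $m/R$ and $n/R$ tend to 0, then, $A\to1$ and
$r^2=\rho^2+o(R^2)$ uniformly in the body.  By $w'=Kr^2$ and Eq.~(\ref{D0}),
\begin{equation}
\mu\sim\frac{3M}{4\pi R^3}\,, \qquad w=m\,\frac{\rho^3}{R^3}+o(m)\,, \qquad
r_{\min}\sim\sqrt{n^2+3mR}\,.
\label{weak}
\end{equation}
The density and the mass distribution are those of the newtonian ball, and the
core occupies a vanishing fraction of the radius.  At the opposite extreme,
$R\to3m$, one has $K\geq m/(r_R^2X)\to\infty$.  For $n=0$ this limiting radius
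is the one at which Visser~\cite{viss} found that a membrane of negative
tension can statically join two Schwarzschild exteriors.  The sharp bound on
compactness in that case is $2m/R<2/3$, whereas the ball of~\cite{elli1} was
restricted only by $2m/R<1$.

A freely falling test particle in the metric~(\ref{metric}) obeys
(\cite{elli1}, Eq.~(37))
$\ddot\rho=-\frac12c^2A'+(Arr'-\frac12r^2A')\,\dot\Omega^2$.  By
Eq.~(\ref{first}) this is
\begin{equation}
\ddot\rho=-\frac{c^2\,w}{r^2}+(\rho-3m)\,\dot\Omega^2\,,
\label{motion}
\end{equation}
both inside the body and outside it.  The first term is continuous at the
surface, where $w=m$, and the second keeps its exterior form all the way in.
The jump in the centrifugal term noticed in~\cite{elli1} was the mark of the
surface layer, and it has disappeared.  Both terms vanish on the projective
plane $\rho=3m$.

Paths and flight times through the body, computed in~\cite{elli3} for the
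ball~(\ref{ball}) with $n=0$, reduce for Eq.~(\ref{final}) to quadratures in
$u$.  Two questions are not settled here.  One is whether a static homogeneous
body can have an exterior that is not spherically symmetric or, when $n=0$, a
surface that is not round.  The other is stability.  The wormholes
of~\cite{blaz}, which solve the same interior equations, were found numerically
to have an unstable radial mode, and the finite bodies may well have one too.

\end{document}
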